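\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\bb}{\mathcal B}
\newcommand{\ee}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The ergodic systems modelled by a Hilbert space operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
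\subjclass[2020]{47A16, 37A05, 37A30, 47A35}

\begin{abstract}
An operator $A$ on a complex separable Hilbert space \emph{models} a probability-preserving system if this system is isomorphic to $A$ endowed with an invariant measure of full support. We determine, for every $A$, the invertible ergodic systems which it models with a finite second moment. Two characterizations follow, in terms of the orthogonal projections $P_\lambda$ onto $\ker(A-\lambda)$, $|\lambda|=1$. The operator is universal in the sense of Glasner and Weiss, with second moments, if and only if $\{\lambda;\ P_\lambda y\neq0\}$ contains an arc for every $y\ne0$. It has an ergodic measure with full support and a second moment if and only if $\sum_\lambda\|P_\lambda y\|^2=\infty$ for every $y\neq0$. We also characterize universality with second moments for non-invertible systems. Finally, with no restriction on moments, we construct an operator which models exactly one ergodic system, the dyadic odometer. It has an ergodic measure with full support, but its only weakly mixing measures are Dirac masses.
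\end{abstract}

\maketitle

\section{Introduction and main results}

Let $A$ be a bounded operator on a complex separable infinite-dimensional Hilbert space $H$. Every $A$-invariant Borel probability measure turns $A$ into a probability-preserving transformation, and a basic problem of linear dynamics is to read off from $A$ which transformations are obtained in this way. Measures with full support are of particular interest: if such a measure is ergodic, almost every vector is frequently hypercyclic.

By a \emph{system} we mean a measure-preserving transformation $T$ of a standard probability space $(X,\bb,\mu)$. Equalities of $\sigma$-algebras are understood modulo null sets.

\begin{definition}\label{def}
A measurable map $\Phi:X\to H$ is \emph{equivariant} if $\Phi\circ T=A\Phi$ almost everywhere. It is a \emph{model} of the system if, in addition, it generates $\bb$ and its law $\nu$ has full support. In this case $\Phi$ is an isomorphism of $(X,\bb,\mu;T)$ onto $(H,\bb_H,\nu;A)$. A \emph{$p$-model} is a model which belongs to $L^p(X;H)$.

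The operator $A$ is \emph{universal}, resp.\ \emph{$2$-universal}, \emph{for (invertible) ergodic systems} if it has a model, resp.\ a $2$-model, of every non-atomic (invertible) ergodic system.
\end{definition}

The problem has been approached from two sides. The first one goes back to Flytzanis \cite{F}, and relates invariant measures to eigenvectors with eigenvalues in the unit circle $\T$. It was developed by Bayart and Grivaux \cite{BG1,BG2} and by Bayart and Matheron \cite{BM}, and it gives complete answers for Gaussian measures. In particular, $A$ has an ergodic Gaussian measure with full support if and only if its unimodular eigenvectors are \emph{perfectly spanning}, which means that they still span a dense subspace when countably many eigenvalues are discarded.

The second one starts with the discovery by Glasner and Weiss \cite{GW} that universal operators exist. Grivaux \cite{G} gave sufficient conditions for universality, among them the existence of a spanning eigenvector field which is analytic near $\T$. She introduced $2$-universality in order to obtain necessary conditions, and asked a series of questions about the gap between the two. Most of these were recently answered by examples of Zhao \cite{Z}. An operator which is $2$-universal for invertible ergodic systems can have any non-empty proper open subset of $\T$ as its unimodular point spectrum. A universal operator can have no unimodular eigenvalue at all, so that a moment assumption is unavoidable in any description by eigenvectors. To our knowledge, no characterization of the $2$-universal operators was available, and no description of the systems modelled by a general operator.

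\smallskip
We give such a description here. For $\lambda\in\T$, let $P_\lambda$ be the orthogonal projection of $H$ onto $\ker(A-\lambda)$. For $y\in H$ and $j\geq1$, put
\[
\Lambda(y)=\{\lambda\in\T;\ P_\lambda y\neq0\},\qquad
\Delta_j=\{\lambda\in\T;\ \dim\ker(A-\lambda)\geq j\}.
\]
These are Borel sets (Lemma \ref{fields}). Given a system, let $Uf=f\circ T$ be its Koopman operator on $L^2=L^2(X,\bb,\mu)$. If $T$ is invertible, we write $\sigma_f$ for the spectral measure of $f\in L^2$, $\sigma_T$ for a measure of maximal spectral type, $\sigma_T^c$ for its continuous part, and $\Gamma_T$ for the set of eigenvalues of $U$. For a Borel set $D\subseteq\T$, the space $L^2_D=\one_D(U)L^2$ consists of the functions $f$ such that $\sigma_f$ is carried by $D$. A family of functions $(f_j)$ is \emph{generating} if the functions $f_j\circ T^n$, $n\in\Z$, generate $\bb$.

\begin{theorem}\label{main}
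Let $(X,\bb,\mu;T)$ be an invertible ergodic system. The operator $A$ has a $2$-model of this system if and only if the following two conditions hold:
\begin{enumerate}[\rm(a)]
\item there is a generating sequence $(f_j)_{j\geq1}$ with $f_j\in L^2_{\Delta_j}$ for every $j$;
\item for every non-zero $y\in H$,
\[
\sigma_T^c(\Lambda(y))>0\qquad\text{or}\qquad\sum_{\lambda\in\Gamma_T}\|P_\lambda y\|^2=\infty.
\]
\end{enumerate}
Moreover, {\rm(b)} alone is equivalent to the existence of an equivariant map in $L^2(X;H)$ whose law has full support.
\end{theorem}

Condition (a) depends on $A$ only through the dimensions of its eigenspaces, and condition (b) depends on $T$ only through its maximal spectral type. Letting the system vary, we find that $2$-universality is decided by Baire category on the circle.

\begin{theorem}\label{univ}
The following assertions are equivalent:
\begin{enumerate}[\rm(i)]
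\item $A$ is $2$-universal for invertible ergodic systems;
\item $A$ has a $1$-model of the rotation $x\mapsto\alpha x$ of $\T$ for a non-meagre set of $\alpha\in\T$;
\item $\overline{\rm span}\,[\ker(A-\lambda);\ \lambda\in\T\setminus D]=H$ for every meagre set $D\subseteq\T$;
\item $\Lambda(y)$ contains a non-trivial arc for every non-zero $y\in H$.
\end{enumerate}
\end{theorem}

Thus integrable models of the irrational rotations already force square-integrable models of all non-atomic invertible ergodic systems. Non-invertible systems are governed by a different condition. Call \emph{square-summable chain} a sequence $(z_n)_{n\geq0}$ in $H$ such that $Az_0=0$, $Az_{n+1}=z_n$ for all $n\geq 0$, and $\sum_n\|z_n\|^2<\infty$.

\begin{theorem}\label{endo}
The following assertions are equivalent:
\begin{enumerate}[\rm(i)]
\item $A$ has a $2$-model of every non-invertible ergodic system;
\item $A$ has a $2$-model of the map $x\mapsto 2x \bmod 1$, with Lebesgue measure;
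\item the terms of the square-summable chains span a dense subspace of $H$.
\end{enumerate}
Hence $A$ is $2$-universal for ergodic systems if and only if it satisfies both these conditions and those of Theorem \ref{univ}.
\end{theorem}

Theorem \ref{main} also tells us when there is at least one ergodic system with a $2$-model. A sum indexed by $\T$ is to be read as the supremum of its finite subsums.

\begin{theorem}\label{erg}
The operator $A$ admits an ergodic probability measure with full support and a finite second moment if and only if
\begin{equation}\label{star}
\sum_{\lambda\in\T}\|P_\lambda y\|^2=\infty\qquad\text{for every non-zero }y\in H.
\end{equation}
In this case the measure can be chosen to have discrete spectrum.
\end{theorem}

The unimodular eigenvectors span a dense subspace when all the sums in \eqref{star} are non-zero, and they are perfectly spanning when all these sums have uncountably many non-zero terms. Condition \eqref{star} lies in between. Our last result shows that it is strictly weaker than perfect spanning, and provides an operator at the opposite extreme from universality. No moment is assumed in its second assertion.

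\begin{theorem}\label{single}
There is an invertible operator $A$ on $H$, which is a Hilbert--Schmidt perturbation of a diagonal unitary operator, such that:
\begin{enumerate}[\rm(i)]
\item $A$ has a $2$-model of the dyadic odometer;
\item every ergodic $A$-invariant probability measure is either carried by a periodic orbit or isomorphic to the dyadic odometer.
\end{enumerate}
The unimodular eigenvalues of $A$ are the dyadic roots of unity, and its only weakly mixing invariant probability measures are the Dirac masses at its fixed points.
\end{theorem}

We know of no earlier operator having an ergodic measure with full support but no weakly mixing one. Flytzanis \cite{F} asked whether a hypercyclic operator with spanning unimodular eigenvectors must have uncountably many unimodular eigenvalues. Menet \cite{M} showed that it need not; see also \cite{GMM,BFM}. By Theorem \ref{single}, not even a square-integrable ergodic measure with full support forces this. The ergodic measures of the eigenvalue-free examples in \cite{Z} have no first moment. We point out that the introduction of \cite{G} quotes perfect spanning as necessary for a square-integrable ergodic measure with full support. Theorem \ref{single} shows that this needs an extra hypothesis, such as weak mixing, which is present where the result is used in \cite{G}.

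\smallskip
In \cite{GW} and \cite{G}, full support and injectivity are obtained together by an induction along Rokhlin towers. We separate them, and show that each is generic in a suitable Hilbert space of equivariant maps. The main point, proved in Section \ref{sec2} for all Banach spaces, is that the only obstruction to full support is a linear functional. Theorem \ref{main} is proved in Section \ref{sec3}, Theorems \ref{univ} to \ref{erg} in Section \ref{sec4}, and Theorem \ref{single} in Section \ref{sec5}. Section \ref{sec6} contains some questions.

\section{A criterion for full support}\label{sec2}

In this section $Z$ is a separable Banach space and $1\leq p<\infty$. We write $\supp\Phi$ for the support of the law of a measurable map $\Phi:X\to Z$, and we say that $\Phi$ has full support if $\supp\Phi=Z$.

Baire category was used to produce ergodic measures with full support by Grivaux and Matheron \cite{GM}, and small perturbations which reach a prescribed vector on a rare event appear both there and in \cite{GW}. The new observation is that, by ergodicity, the cost of reaching a vector is a seminorm.

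\begin{proposition}\label{dicho}
Let $(X,\bb,\mu;T)$ be an ergodic system, invertible or not. Let $\ee$ be a closed linear subspace of $L^p(X;Z)$ such that $\Phi\circ T\in\ee$ whenever $\Phi\in\ee$. Exactly one of the following holds:
\begin{enumerate}[\rm(1)]
\item the maps with full support form a dense $G_\delta$ subset of $\ee$;
\item there is a non-zero $z^*\in Z^*$ such that $\|z^*\circ\Phi\|_\infty\leq\|\Phi\|_p$ for every $\Phi\in\ee$.
\end{enumerate}
\end{proposition}

\begin{proof}
The two assertions are clearly incompatible. Let $\Phi,\Psi\in\ee$, $u\in\supp\Phi$, $v\in\supp\Psi$ and $r>0$. The sets $Y=\{\|\Phi-u\|<r/2\}$ and $Y'=\{\|\Psi-v\|<r/2\}$ have positive measure, so $\mu(Y\cap T^{-n}Y')>0$ for some $n\geq0$ by ergodicity. For this $n$,
\begin{equation}\label{add}
\supp(\Phi+\Psi\circ T^n)\ \text{meets the open ball}\ B(u+v,r).
\end{equation}
Define
\[
q(z)=\inf\bigl\{\|\Phi\|_p+\|z-u\|;\ \Phi\in\ee,\ u\in\supp\Phi\bigr\},\qquad z\in Z.
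\]
Taking $\Phi=0$ gives $q(z)\leq\|z\|$, and $q(cz)=|c|\,q(z)$ for every scalar $c$. Since $\|\Psi\circ T^n\|_p=\|\Psi\|_p$ and $r$ is arbitrary, \eqref{add} shows that $q$ is subadditive. So $q$ is a continuous seminorm.

If $q\neq0$, the Hahn--Banach theorem gives a non-zero $z^*\in Z^*$ with $|z^*|\leq q$. For $\Phi\in\ee$ and $u\in\supp\Phi$ we get $|z^*(u)|\leq q(u)\leq\|\Phi\|_p$. As $\Phi(x)\in\supp\Phi$ almost everywhere, (2) holds.

Suppose that $q=0$, and let $W\subseteq Z$ be open and non-empty. The set
\[
\mathcal O_W=\{\Phi\in\ee;\ \mu(\Phi^{-1}(W))>0\}
\]
is open in $\ee$ by Fatou's lemma. To see that it is dense, fix $\Phi\in\ee$, $u\in\supp\Phi$ and $w\in W$, and let $r>0$ be so small that $B(w,2r)\subseteq W$. Since $q(w-u)=0$, there are $\Psi\in\ee$ and $v\in\supp\Psi$ with $\|\Psi\|_p<r$ and $\|w-u-v\|<r$. By \eqref{add}, some map $\Phi+\Psi\circ T^n$ belongs to $\mathcal O_W$, and it lies within $r$ of $\Phi$. Intersecting the sets $\mathcal O_W$ over a countable basis of $Z$ gives (1).
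\end{proof}

On Hilbert space we shall use the following form of this criterion. The argument which deduces it is a classical one of Grothendieck.

\begin{corollary}\label{HS}
Let $\ee\subseteq L^2(X;H)$ be as in Proposition \ref{dicho}. Suppose that for every non-zero $y\in H$ there is an orthonormal sequence $(\Phi_n)$ in $\ee$ with $\sum_n\|\ps{\Phi_n}{y}\|_2^2=\infty$. Then the maps with full support form a dense $G_\delta$ subset of $\ee$.
\end{corollary}

\begin{proof}
Otherwise there is $y\neq0$ such that $\|\ps{\Phi}{y}\|_\infty\leq\|\Phi\|_2$ on $\ee$. Let $(\Phi_n)$ be orthonormal in $\ee$. For almost every $x$, the inequality $|\sum_nc_n\ps{\Phi_n(x)}{y}|^2\leq\sum_n|c_n|^2$ holds simultaneously for all finitely supported sequences $(c_n)$ in $\mathbb Q+i\mathbb Q$. Hence $\sum_n|\ps{\Phi_n(x)}{y}|^2\leq1$ almost everywhere. Integrating, we contradict the assumption.
\end{proof}

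Although it is not needed later, we record a criterion for ergodicity which is valid on every separable Banach space.

\begin{corollary}\label{banach}
An operator on $Z$ has an ergodic probability measure with full support and a finite moment of order $p$ if and only if every non-zero $z^*\in Z^*$ is unbounded on the support of some ergodic probability measure with a finite moment of order $p$.
\end{corollary}

\begin{proof}
Only sufficiency needs a proof. Dilations preserve invariance and ergodicity. So the sets $\{z^*;\ |z^*(u)|>1\}$, where $u\in\supp\nu$ for some ergodic $\nu$ with $\int\|z\|^p\,d\nu\leq1$, cover $Z^*\setminus\{0\}$. They are weak$^*$ open, and $Z^*$ is a countable union of weak$^*$ compact metrizable sets, so countably many measures $\nu_i$ suffice. Let $X$ be an ergodic joining of these measures, and let $\ee$ be the space of all equivariant maps in $L^p(X;Z)$. The coordinate projections of the joining rule out alternative (2) of Proposition \ref{dicho}.
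\end{proof}

\section{Square-integrable models: proof of Theorem \ref{main}}\label{sec3}

Throughout this section $T$ is invertible and ergodic, and $\ee$ is the closed subspace of $L^2(X;H)$ formed by the equivariant maps. We fix an orthonormal basis $(e_i)$ of $H$.

\subsection{Equivariant maps and their components}
We start by describing $\ee$ in terms of eigenvector fields, as is done for covariance operators in \cite{F,BG1,BG2}.

\begin{lemma}\label{fields}
For every $y\in H$, the map $\lambda\mapsto P_\lambda y$ is Borel and the function $\lambda\mapsto\|P_\lambda y\|$ is upper semicontinuous. There are Borel maps $E_j:\T\to H$, $j\geq1$, such that $E_j(\lambda)\neq0$ exactly when $\lambda\in\Delta_j$, and such that for each $\lambda$ the non-zero vectors $E_j(\lambda)$ form an orthonormal basis of $\ker(A-\lambda)$.
\end{lemma}

\begin{proof}
The positive operators $(I+n(A-\lambda)^*(A-\lambda))^{-1}$ depend continuously on $\lambda$, and decrease strongly to $P_\lambda$ as $n\to\infty$. Since $\|P_\lambda y\|^2=\ps{P_\lambda y}{y}$, this proves the first assertion. For the second one, apply the Gram--Schmidt process to $(P_\lambda e_i)_{i}$, discarding the zero vectors which it produces and completing the sequence by zeros if it is finite. These operations preserve Borel measurability.
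\end{proof}

By the spectral theorem, there are a $\sigma$-finite measure space $(\Omega,\rho)$, a measurable function $\zeta:\Omega\to\T$ and a unitary operator $f\mapsto\widehat f$ from $L^2$ onto $L^2(\Omega,\rho)$ such that $\widehat{Uf}=\zeta\widehat f$. It induces a unitary operator $\Phi\mapsto\widehat\Phi$ from $L^2(X;H)$ onto $L^2(\Omega;H)$, determined by $\widehat{\ps{\Phi}{y}}=\ps{\widehat\Phi}{y}$ for all $y\in H$.

Equivariance of $\Phi$ means that $U\ps{\Phi}{y}=\ps{\Phi}{A^*y}$ for all $y$, that is,
\begin{equation}\label{eig}
\widehat\Phi(\omega)\in\ker(A-\zeta(\omega))\qquad\text{for $\rho$-almost every }\omega.
\end{equation}
Therefore the formulas
\[
\widehat\Phi=\sum_{j\geq1}\widehat f_j\,E_j(\zeta),\qquad \widehat f_j=\ps{\widehat\Phi}{E_j(\zeta)}
\]
define a unitary correspondence between the maps $\Phi\in\ee$ and the sequences $(f_j)\in\bigoplus_{j}L^2_{\Delta_j}$. We call the functions $f_j$ the \emph{components} of $\Phi$, and the functions $\ps{\Phi}{y}$ its \emph{coordinates}. With $\varphi_{j,y}=\ps{E_j(\cdot)}{y}$, dominated convergence gives
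\[
\ps{\Phi}{y}=\sum_j\varphi_{j,y}(U)f_j\qquad\text{and}\qquad f_j=\sum_i\overline{\varphi_{j,e_i}}(U)\ps{\Phi}{e_i}\qquad\text{in }L^2.
\]

A closed subspace of $L^2$ is \emph{reducing} if it is invariant under $U$ and $U^{-1}$; it is then invariant under all bounded Borel functions of $U$. By the last formulas, the components and the coordinates of $\Phi$ generate the same reducing subspace, which we denote by $R(\Phi)$.

Let $V(\Phi)\subseteq R(\Phi)$ be the closure of the space of coordinates of $\Phi$. It is invariant under $U$, and its elements are measurable with respect to $\Phi$. As $A$ need not be invertible, $V(\Phi)$ may fail to be reducing. However,
\begin{equation}\label{runge}
V(\Phi)=R(\Phi)\quad\text{if }R(\Phi)\subseteq L^2_C\text{ for some closed arc }C\neq\T,
\end{equation}
because $1/\lambda$ is a uniform limit of polynomials on $C$, by Runge's theorem.

\subsection{The conditions are necessary}
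Let $\Phi$ be a $2$-model. Its coordinates generate $\bb$ and lie in the reducing subspace generated by its components. So the components form a generating sequence, and (a) holds.

Suppose now that (b) fails for some $y\neq0$. Let $\Phi$ be any element of $\ee$, and put $h=\ps{\Phi}{y}$. By \eqref{eig}, $|\widehat h|\leq\|\widehat\Phi\|\,\|P_\zeta y\|$, so $\sigma_h$ is carried by $\Lambda(y)$. Since $\sigma_T^c(\Lambda(y))=0$, we have $h=\sum_{\lambda\in\Gamma_T}h_\lambda$, where $h_\lambda=\one_{\{\lambda\}}(U)h$. Moreover
\[
\|h_\lambda\|_2\leq a_\lambda\|P_\lambda y\|,\qquad\text{where}\quad a_\lambda^2=\int_{\{\zeta=\lambda\}}\|\widehat\Phi\|^2\,d\rho .
\]
By ergodicity each $h_\lambda$ has constant modulus. Hence
\[
\|h\|_\infty\leq\sum_{\lambda\in\Gamma_T}a_\lambda\|P_\lambda y\|\leq\|\Phi\|_2\Bigl(\sum_{\lambda\in\Gamma_T}\|P_\lambda y\|^2\Bigr)^{1/2}<\infty,
\]
and $\Phi$ does not have full support.

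\subsection{The conditions are sufficient}
For a reducing subspace $V$, let $\ee_V=\{\Phi\in\ee;\ R(\Phi)\subseteq V\}$. This is a closed subspace of $\ee$, stable under composition with $T$.

\smallskip
\textbf{Step 1.} \emph{Assume {\rm(b)}, and let $V$ contain a function $f_*$ whose spectral measure is equivalent to the restriction of $\sigma_T$ to $\Delta_1$. Then the maps with full support form a dense $G_\delta$ subset of $\ee_V$.}

Fix $y\neq0$. Put $g(\lambda)=\|P_\lambda y\|$, and let $F(\lambda)=P_\lambda y/g(\lambda)$ on $\Lambda(y)$ and $F(\lambda)=0$ elsewhere. For $f\in V\cap L^2_{\Lambda(y)}$, define $\Phi_f$ by $\widehat{\Phi_f}=\widehat f\,F(\zeta)$. The map $f\mapsto\Phi_f$ is a linear isometry into $\ee_V$, and $\ps{\Phi_f}{y}=g(U)f$.

Since $\Lambda(y)\subseteq\Delta_1$, the reducing subspace generated by $\one_{\Lambda(y)}(U)f_*$ is a copy of $L^2(\Lambda(y),\sigma_T)$ inside $V\cap L^2_{\Lambda(y)}$, on which $g(U)$ acts as multiplication by $g$. By Corollary \ref{HS}, it is thus enough to find an orthonormal sequence $(\psi_n)$ in $L^2(\Lambda(y),\sigma_T)$ with $\sum_n\|g\psi_n\|^2=\infty$.

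If $\sigma_T^c(\Lambda(y))>0$, then $\sigma^c_T(\{g\geq\delta\})>0$ for some $\delta>0$. The space $L^2(\{g\geq\delta\},\sigma_T)$ is infinite-dimensional, and any infinite orthonormal sequence in it will do. Otherwise, take the normalized indicator functions of the atoms of $\sigma_T$ in $\Lambda(y)$. The sum is then $\sum_{\lambda\in\Gamma_T}g(\lambda)^2$, which is infinite by (b).

With $V=L^2$, this step completes the proof of the last assertion of the theorem. From now on we assume both (a) and (b).

\smallskip
\textbf{Step 2.} \emph{Choice of $V$.}
Let $(h_j)$ be a generating sequence with $h_j\in L^2_{\Delta_j}$. There is a Borel set $D\subseteq\Delta_1$ such that $\sigma_{h_1}$ is equivalent to the restriction of $\sigma_T$ to $D$. Take $h_0\in L^2$ of maximal spectral type, and replace $h_1$ by $h_1+\one_{\Delta_1\setminus D}(U)h_0$. The old function is recovered from the new one by applying $\one_D(U)$, so the sequence remains generating. Now $\sigma_{h_1}$ is equivalent to the restriction of $\sigma_T$ to $\Delta_1$.

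Let $V_r$ be the reducing subspace generated by $h_1,\dots,h_r$, and let $V$ be the closure of $\bigcup_rV_r$. Step 1 applies to $V$.

\smallskip
\textbf{Step 3.} \emph{The set $\{\Phi\in\ee_V;\ V(\Phi)=V\}$ is comeagre in $\ee_V$.}

For $h\in\bigcup_rV_r$ and $\delta>0$, consider the open set
\[
\mathcal O(h,\delta)=\{\Phi\in\ee_V;\ \|\ps{\Phi}{y}-h\|_2<\delta\text{ for some }y\in H\}.
\]
As $V$ is separable, it suffices to show that each of these sets is dense. Consider the maps whose components have the form
\begin{equation}\label{matrix}
f_j=\sum_{i=1}^ra_{ji}(U)h_i\quad(j\leq r),\qquad f_j=0\quad(j>r),
\end{equation}
where $r$ is such that $h\in V_r$, and the $a_{ji}$ are bounded Borel functions vanishing off $\Delta_j$. They are dense in $\ee_V$. Indeed, one truncates the sequence of components, approximates each remaining $f_j$ by a finite combination of the vectors $U^nh_i$, and applies $\one_{\Delta_j}(U)$.

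Fix a map $\Phi$ of the form \eqref{matrix}, and let $a(\lambda)$ be the $r\times r$ matrix $(a_{ji}(\lambda))$. For each $\lambda$, the matrix $a(\lambda)+tI$ is singular for at most $r$ values of $t$. By Fubini's theorem, there are arbitrarily small $t>0$ for which it is invertible for $\sigma_T$-almost every $\lambda$. For such a $t$, let $\Phi'\in\ee_V$ have components $f'_j=f_j+th_j$ for $j\leq r$, and $f_j'=0$ for $j>r$. Let $D_n$ be the set where $(a+tI)^{-1}$ exists and has norm at most $n$, and put $b=\one_{D_n}(a+tI)^{-1}$. Then
\[
\one_{D_n}(U)h_i=\sum_{j=1}^rb_{ij}(U)f'_j\in R(\Phi')\qquad(i\leq r).
\]
Letting $n\to\infty$, we obtain $V_r\subseteq R(\Phi')$, and so $h\in R(\Phi')$.

Finally, choose $\lambda_0\in\T\setminus\Gamma_T$ and let $C$ be the complement of a small open arc around $\lambda_0$. Let $\Phi''\in\ee_V$ have components $\one_C(U)f'_j$. By \eqref{runge},
\[
\one_C(U)h\in R(\Phi'')=V(\Phi'').
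\]
When the arc shrinks to $\lambda_0$, the projections $\one_C(U)$ tend strongly to the identity. So $\Phi''$ tends to $\Phi'$ and eventually belongs to $\mathcal O(h,\delta)$. Since $\Phi'$ is arbitrarily close to $\Phi$, this set is dense.

\smallskip
\textbf{Step 4.} By Steps 1 and 3, some $\Phi\in\ee_V$ has full support and satisfies $V(\Phi)=V$. All the functions $h_j\circ T^n$, $n\in\Z$, are then measurable with respect to $\Phi$. So $\Phi$ generates $\bb$ and is a $2$-model. Theorem \ref{main} is proved. \qed

\subsection{Two remarks on the conditions}

\begin{remark}
If $T$ has discrete spectrum, (a) says that $\Gamma_T\cap\Delta_1$ generates the group $\Gamma_T$. Indeed, $L^2_{\Delta_1}$ is spanned by the corresponding eigenfunctions, and is generated as a reducing subspace by a single function. So $A$ has a $2$-model of $T$ if and only if $\Gamma_T$ is generated by eigenvalues of $A$ and $\sum_{\lambda\in\Gamma_T}\|P_\lambda y\|^2=\infty$ for all $y\neq0$. If $T$ is weakly mixing, (b) says that the unimodular eigenvectors are $\sigma_T^c$-spanning in the sense of \cite{BG1}.
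\end{remark}

\begin{remark}\label{kalisch}
The multiplicities in (a) cannot be ignored. For a perfect set $K\subseteq\T\setminus\{1\}$, the Kalisch operator $A_K$ (see Example 2 in the introduction of \cite{BM}) has point spectrum $K$, one-dimensional eigenspaces, and a continuous spanning eigenvector field on $K$. Take $K$ rationally independent, and let $T$ be the shift on a symmetric complex Gaussian process whose spectral measure $\sigma$ is continuous with support $K$.

By the independence of $K$, the space $L^2_K$ is the closed linear span of the process. For $T\times T$ it is a Gaussian space made of two copies of $L^2(\sigma)$. In the latter space, the process generated by one function is independent of any function orthogonal to it, so a single function is never generating. Each set $\Lambda(y)$, $y\ne0$, is a non-empty relatively open subset of $K$, so (b) holds for both systems. Thus $A_K$ has a $2$-model of $T$ but none of $T\times T$, whereas $A_K\oplus A_K$ has a $2$-model of both.
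\end{remark}

\section{Universal operators and ergodic operators}\label{sec4}

\subsection{Proof of Theorem \ref{univ}}
We need generators with spectrum in a prescribed arc. A statement of this kind also underlies the examples of \cite{Z} with an open unimodular point spectrum. The proof below uses the classical principle that a sufficiently sparse sequence has no spectral gap; compare \cite{DL}.

\begin{lemma}\label{arc}
For every non-atomic invertible ergodic system and every non-trivial arc $J$, the space $L^2_J$ contains a generating function.
\end{lemma}

\begin{proof}
Let $\varphi(\lambda)=\sum_{n\in\Z}c_n\lambda^n$ be a smooth probability density on $\T$ supported in $J$. Then $c_0=1$, $\sum_n|c_n|<\infty$ and $\max_{n\neq0}|c_n|<1$. Choose $N$ such that
\[
\kappa:=\max_{n\neq0}|c_n|+\sum_{|n|>N}|c_n|<1.
\]
By Rokhlin's lemma there is a Borel set $Y$ of positive measure such that $Y,TY,\dots,T^{2N}Y$ are disjoint. Removing an invariant null set, we may assume that $T$ is a Borel bijection and that every orbit meets $Y$. Let $a$ be a Borel function which vanishes off $Y$ and maps $Y$ injectively into $[1,2]$. The sequence $(a(T^kx))_{k\in\Z}$ determines $x$. Put
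\[
f=\varphi(U)a=\sum_{n\in\Z}c_n\,a\circ T^n\in L^2_J.
\]

Suppose that $f(T^kx)=f(T^kx')$ for all $k\in\Z$. The bounded sequence $b_k=a(T^kx)-a(T^kx')$ satisfies $\sum_nc_nb_{k+n}=0$ for all $k$. Each interval $[k-N,k+N]$ contains at most two indices at which $b$ is non-zero. So if $b_k\neq0$, it contains at most one other such index, and
\[
|b_k|\leq\sum_{n\neq0}|c_n|\,|b_{k+n}|\leq\kappa\|b\|_\infty.
\]
It follows that $b=0$, and so $x=x'$. The Borel map $x\mapsto(f(T^kx))_{k\in\Z}$ is therefore injective, and hence generates $\bb$.
\end{proof}

We now prove the theorem. The implication (i)$\Rightarrow$(ii) is obvious.

\smallskip
(ii)$\Rightarrow$(iii). Let $D$ be meagre, and let $y$ be orthogonal to $\ker(A-\lambda)$ for all $\lambda\in\T\setminus D$. The set of $\alpha$ such that $\alpha^n\in D$ for some $n\in\Z\setminus\{0\}$ is meagre. Choose $\alpha$ outside this set such that the rotation by $\alpha$ has a $1$-model $\Phi$. The vectors $v_n=\int_\T x^{-n}\Phi(x)\,dx$ satisfy $Av_n=\alpha^nv_n$, so $\ps{v_n}{y}=0$ for $n\neq0$. Thus $\ps{\Phi}{y}$ is constant. As $\Phi$ has full support, $y=0$.

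\smallskip
(iii)$\Rightarrow$(iv). If $y\neq0$, then $\Lambda(y)$ is not meagre. By Lemma \ref{fields} it is the union of the closed sets $\{\lambda;\ \|P_\lambda y\|\geq1/n\}$, so one of these contains a non-trivial arc.

\smallskip
(iv)$\Rightarrow$(i). Consider a non-atomic invertible ergodic system. The set $\Delta_1$ contains a non-trivial arc, so condition (a) of Theorem \ref{main} holds by Lemma \ref{arc}, with $f_j=0$ for $j\geq2$. Let $y\neq0$. By Baire's theorem, applied to the same closed sets as above, $\|P_\lambda y\|$ is bounded away from $0$ on some non-trivial arc $J$. By Lemma \ref{arc}, $\sigma_T$ charges every non-trivial subarc of $J$. Hence either $\sigma_T^c(J)>0$, or $J$ contains infinitely many points of $\Gamma_T$. In both cases (b) holds for $y$, and Theorem \ref{main} applies. \qed

\subsection{Proof of Theorem \ref{endo}}
The implication (i)$\Rightarrow$(ii) is obvious. For any system, let $K=\ker U^*$ and $\mathcal T=\bigcap_{n\geq0}T^{-n}\bb$. The Wold decomposition of the isometry $U$ reads
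\[
L^2=L^2(\mathcal T)\oplus S,\qquad S=\bigoplus_{n\geq0}U^nK.
\]

(ii)$\Rightarrow$(iii). Let $\Phi$ be a $2$-model of the doubling map, for which $\mathcal T$ is trivial. For $k\in K$, the vectors $z_n=\int_X\overline{U^nk}\;\Phi\,d\mu$ form a square-summable chain, by equivariance and Bessel's inequality. If $y$ is orthogonal to all these vectors, then $\ps{\Phi}{y}$ is orthogonal to $S$, hence constant. So $y=0$.

\smallskip
(iii)$\Rightarrow$(i). Let $T$ be ergodic and non-invertible, so that $K\neq\{0\}$. Fix a unit vector $k\in K$. We identify $S$ with the Hardy space $H^2(\T;K)$, on which $U$ acts as multiplication by $\lambda$. We use the inner-outer factorization and Beurling's theorem, in the following form: a non-zero linear subspace of $H^2$ which is stable under multiplication by $\lambda$, and whose elements have no non-constant common inner factor, is dense (see \cite{H}).

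\smallskip
\textbf{Step 1.} \emph{There is $E\in H^\infty(\T;H)$, with $AE(\lambda)=\lambda E(\lambda)$ and $\|E(\lambda)\|=1$ almost everywhere, such that the functions $\ps{E}{y}$, $y\neq0$, are all non-zero and have no non-constant common inner factor.}

The series $E(\lambda)=\sum_n\lambda^nz_n$ associated with the square-summable chains form the closed subspace
\[
\mathcal M=\{E\in H^2(\T;H);\ AE=\lambda E\}.
\]
If $E\in\mathcal M$ is non-zero, $\log\|E\|$ is integrable. Dividing $E$ by the outer function of modulus $\|E\|$ gives an element of $\mathcal M$ of norm $1$ almost everywhere; we call such elements normalized.

The map $E\mapsto\Psi_E=\sum_n(U^nk)\,z_n$ is an isometry of $\mathcal M$ into $L^2(X;H)$. It satisfies $\Psi_E\circ T=\Psi_{\lambda E}$ and $\|\ps{\Psi_E}{y}\|_2=\|\ps{E}{y}\|_2$. Given $y\neq0$, (iii) provides a normalized $E$ with $\ps{E}{y}\neq0$. The maps $\Psi_{\lambda^nE}$, $n\geq0$, are orthonormal, and their coordinates along $y$ all have the same non-zero norm. By Corollary \ref{HS}, some $\Psi_E$ has full support. For this $E$ we have $\ps{E}{y}\neq0$ for all $y\neq0$. It remains to normalize $E$ and to divide it by the greatest common inner divisor of the functions $\ps{E}{y}$.

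\smallskip
\textbf{Step 2.} For $f\in S$, define $\Phi_f$ by $\ps{\Phi_f}{y}=\ps{E}{y}(U)f$. Since $\|E\|=1$ almost everywhere, $f\mapsto\Phi_f$ is an isometry of $S$ into $L^2(X;H)$, and
\[
\Phi_f\circ T=\Phi_{Uf}=A\Phi_f.
\]
Corollary \ref{HS}, applied with the orthonormal sequence $(\Phi_{U^nk})_{n\geq 0}$, shows that $\Phi_f$ has full support for a comeagre set of $f\in S$.

Moreover, every $f\in S$ is measurable with respect to $\Phi_f$. Indeed, suppose that $f\neq0$, and let $w$ be the outer function of modulus $\|f(\lambda)\|_K$. Beurling's theorem applies to the space $\{\ps{E}{y}\,w;\ y\in H\}$, which is thus dense in $H^2$. So the quantity
\[
\|\ps{\Phi_f}{y}-f\|_2=\|\ps{E}{y}\,w-w\|_2
\]
can be made arbitrarily small.

\smallskip
\textbf{Step 3.} It remains to show that, for a comeagre set of $f\in S$, the function $f$ alone generates $\bb$.

We first check that the conditional measures $\mu_x$ of $\mu$ given $\mathcal T$ are almost all non-atomic. Let $j_n(x)$ be the mass of $\{x\}$ for the conditional measure at $x$ given $T^{-n}\bb$. Successive disintegrations give
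\[
\mu_x(\{x\})\leq j_n(x)=\prod_{i=0}^{n-1}j_1(T^ix)\qquad\text{almost everywhere}.
\]
As $T$ is not invertible, $j_1<1$ on a set of positive measure. By ergodicity the product tends to $0$ almost everywhere, which proves the claim. Consequently, for every $\eta\in(0,1)$ there is a set $Y\in\bb$ with $\mathbb E(\one_Y\,|\,\mathcal T)=\eta$.

For $Q\in\bb$ and $\eta\in(0,1)$, let $\mathcal O(Q,\eta)$ be the set of those $f\in S$ for which $\|G\circ f-\one_Q\|_1<2\eta$ for some continuous $G:\C\to[0,1]$. This set is open, and we claim that it is dense. Given $f\in S$ and $\varepsilon>0$, choose a finitely-valued function $g$ with $\|g-f\|_2<\varepsilon$, which takes disjoint sets of values on $Q$ and on $X\setminus Q$. Since $\mathbb E(f\,|\,\mathcal T)=0$, we have $\|\mathbb E(g\,|\,\mathcal T)\|_2<\varepsilon$. The function
\[
f'=g-\eta^{-1}\one_Y\,\mathbb E(g\,|\,\mathcal T)
\]
belongs to $S$, and $\|f'-f\|_2<\varepsilon(1+\eta^{-1/2})$. It coincides with $g$ outside a set of measure $\eta$, so it belongs to $\mathcal O(Q,\eta)$. This proves the claim.

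Intersecting the sets $\mathcal O(Q,1/n)$ over $n\geq2$ and over a countable dense family of sets $Q$, we obtain a comeagre set of functions $f$ which generate $\bb$. By Step 2, $\Phi_f$ is a $2$-model for a comeagre set of $f\in S$. \qed

\subsection{Proof of Theorem \ref{erg}}
Let $\nu$ be an ergodic measure with full support and a second moment. The natural extension of $(H,\bb_H,\nu;A)$ is invertible and ergodic, and its projection onto $H$ is a square-integrable equivariant map with full support. So this extension satisfies condition (b) of Theorem \ref{main}. If $\sigma_T^c(\Lambda(y))>0$, then $\Lambda(y)$ is uncountable. Hence each alternative in (b) makes the sum in \eqref{star} infinite.

Conversely, assume \eqref{star}. For each integer $N$, the open sets
\[
\Bigl\{y\in H;\ \sum_{\lambda\in F}\|P_\lambda y\|^2>N\Bigr\},\qquad F\subseteq\T\text{ finite},
\]
cover $H\setminus\{0\}$. Extract a countable subcover for each $N$, and let $\Gamma$ be the countable group generated by all the sets $F$ which occur. Then $\sum_{\lambda\in\Gamma}\|P_\lambda y\|^2=\infty$ for every $y\neq0$. So the ergodic compact group rotation with eigenvalue group $\Gamma$ satisfies (b). By Theorem \ref{main} it has a square-integrable equivariant map with full support. The law of this map defines a factor of the rotation, so it is ergodic with discrete spectrum. \qed

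\subsection{Examples}

\begin{example}
Suppose that $H$ is the closed span of the values of some weakly continuous eigenvector fields, each defined on a non-trivial arc. Then condition (iv) of Theorem \ref{univ} holds, and $A$ is $2$-universal for invertible ergodic systems. On Hilbert space this contains the invertible case of \cite[Theorems 1.7 and 1.8]{G}.
\end{example}

\begin{example}
Let $M_\varphi^*$ be the adjoint of a multiplier on $H^2(\D)$. By \cite{GS}, it is hypercyclic if and only if $\varphi$ is non-constant and $\varphi(\D)$ meets $\T$. In this case $\varphi(\D)$ contains a non-trivial arc $J$. The reproducing kernel at $z$ is an eigenvector for the eigenvalue $\overline{\varphi(z)}$, and a non-zero $y\in H^2(\D)$ has at most countably many zeros. So $\Lambda(y)$ contains all but countably many of the conjugates of points of $J$, and is not meagre. Hence $M_\varphi^*$ is $2$-universal for invertible ergodic systems if and only if it is hypercyclic. This is the characterization sought in \cite[Question 5.5]{G}; the condition suggested there was refuted in \cite{Z}.
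\end{example}

\begin{example}
Let $K\subseteq\T\setminus\{1\}$ be a non-empty nowhere dense compact set whose non-empty relatively open subsets have positive Lebesgue measure. The operator $A_K$ of Remark \ref{kalisch} has a strongly mixing Gaussian measure with full support \cite{BM}. By Theorem \ref{univ} it is not $2$-universal. So the necessary condition of \cite[Proposition 5.2]{G} is not sufficient.
\end{example}

\section{An operator which models a single system: proof of Theorem \ref{single}}\label{sec5}

Like the operators of \cite{M} and \cite{GMM}, our operator is block upper triangular and is periodic on each initial segment of blocks. Here the diagonal blocks are unitary. Each block feeds a prescribed orbit into the previous ones and then withdraws it, slowly, during a very small fraction of its period.

\subsection{Construction of the operator}
Let $H=\ell_2(\N)$. Choose a dense sequence $(u_k)_{k\geq2}$ in $H$ such that $u_k$ is supported on the first $k-1$ coordinates. We shall split $\N$ into consecutive intervals of lengths $N_1<N_2<\cdots$, all powers of $2$. This gives a decomposition $H=\bigoplus_{k\geq 1}H_k$. We write $(e_{k,n})_{n\in\Z/N_k\Z}$ for the canonical basis of $H_k$, and $S_k$ for the cyclic shift $e_{k,n}\mapsto e_{k,n+1}$. Let $\pi_k$ and $\Pi_k$ be the orthogonal projections onto $H_k$ and onto $M_k=H_1\oplus\dots\oplus H_k$. Note that $u_k\in M_{k-1}$.

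We define by induction the integers $N_k$, operators $A_k$ on $M_k$ with $A_k^{N_k}=I$, and numbers $1=q_1\leq q_2\leq\cdots$. We always put
\[
\varepsilon_k=2^{-k-N_k}/q_k.
\]
Start with $N_1=2$ and $A_1=S_1$. At step $k\geq2$, let $K_k=\max_n\|A_{k-1}^nu_k\|$. Choose an integer $L_k\geq1$ with $K_k\sqrt{2/L_k}\leq\varepsilon_{k-1}/2$, and put
\[
\beta_k=1+K_kL_k,\qquad q_k=\beta_k\,q_{k-1}.
\]
Then let $N_k$ be a power of $2$ larger than $N_{k-1}$, $4L_k$ and $4^kq_k^2$.

Let $b_k$ be the $N_k$-periodic sequence such that $b_k(n)=\max(0,1-|n|/L_k)$ for $|n|\leq N_k/2$. Define operators $B_k,C_k:H_k\to M_{k-1}$ by
\[
B_ke_{k,n}=b_k(n)\,A_{k-1}^nu_k,\qquad C_k=B_kS_k-A_{k-1}B_k.
\]
This makes sense because $N_{k-1}$ divides $N_k$. We have $\sum_{n \bmod N_k}b_k(n)=L_k$ and $C_ke_{k,n}=(b_k(n+1)-b_k(n))A_{k-1}^{n+1}u_k$. Hence
\begin{equation}\label{norms}
\|B_k\|\leq\sum_n\|B_ke_{k,n}\|\leq\beta_k-1,\qquad\|C_k\|_{\rm HS}\leq\varepsilon_{k-1}/2.
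\end{equation}
For $x\in M_{k-1}$ and $w\in H_k$, put
\[
A_k(x+w)=A_{k-1}x+C_kw+S_kw,\qquad Q_k(x+w)=x-B_kw.
\]
Then $\|Q_k\|\leq\beta_k$, and on $M_k$ we have
\begin{equation}\label{inter}
Q_kA_k=A_{k-1}Q_k,\qquad\pi_kA_k=S_k\pi_k.
\end{equation}
So $A_k$ is similar to $A_{k-1}\oplus S_k$, and $A_k^{N_k}=I$. This completes the induction.

Since $\varepsilon_k\leq\varepsilon_{k-1}/2$, \eqref{norms} gives $\sum_{l>k}\|C_l\|_{\rm HS}\leq\varepsilon_k$ for all $k\geq1$. The operator
\[
A=\bigoplus_{k\geq1}S_k+\sum_{k\geq2}C_k\pi_k
\]
therefore differs from a diagonalizable unitary operator by an operator of Hilbert--Schmidt norm at most $\varepsilon_1=1/8$. It is invertible, $\|A\|\leq2$, and its restriction to $M_k$ is $A_k$. Only the operators $C_l$ with $l>k$ contribute to $\Pi_kA-A_k\Pi_k$ and to $\pi_kA-S_k\pi_k$, so both have norm at most $\varepsilon_k$. Telescoping the second difference, we obtain
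\begin{equation}\label{approx}
\|\Pi_kA-A_k\Pi_k\|\leq\varepsilon_k,\qquad\|\pi_kA^n-S_k^n\pi_k\|\leq2^n\varepsilon_k\quad(n\geq0).
\end{equation}

\subsection{The invariant measures of $A$}
Let $\Gamma$ be the group of dyadic roots of unity.

\begin{proposition}\label{discrete}
For every $A$-invariant probability measure $\nu$, the space $L^2(\nu)$ is spanned by eigenfunctions of the Koopman operator with eigenvalues in $\Gamma$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{sum}
\sum_{k\geq2}q_{k-1}\|B_k\pi_kz\|<\infty\qquad\text{for $\nu$-almost every }z.
\end{equation}
Fix $R>0$ and $k\geq2$, and write $N=N_k$. For $w=\sum_mw_me_{k,m}\in H_k$, \eqref{norms} and the Cauchy--Schwarz inequality give
\begin{equation}\label{young}
\frac1N\sum_{n=0}^{N-1}\|B_kS_k^nw\|\leq\sum_m\|B_ke_{k,m}\|\,\frac1N\sum_{n=0}^{N-1}|w_{m-n}|\leq\frac{\beta_k}{\sqrt N}\,\|w\|.
\end{equation}
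Let $F(z)=\one_{\{\|z\|\leq R\}}\|B_k\pi_kz\|$. We claim that, for every $z\in H$,
\begin{equation}\label{avg}
\frac1N\sum_{n=0}^{N-1}F(A^nz)\leq R\beta_k\bigl(N^{-1/2}+2^N\varepsilon_k\bigr).
\end{equation}
This is clear if $\|A^nz\|>R$ for all $0\leq n<N$. Otherwise, let $n_0$ be the first $n\geq 0$ with $\|A^nz\|\leq R$, and put $w=\pi_kA^{n_0}z$. The terms with $n<n_0$ vanish, and for $n_0\leq n<N$ we have by \eqref{approx}
\[
F(A^nz)\leq\|B_kS_k^{n-n_0}w\|+\beta_k2^N\varepsilon_kR.
\]
So \eqref{avg} follows from \eqref{young}. Integrating \eqref{avg} and using the invariance of $\nu$, we get
\[
q_{k-1}\int_{\{\|z\|\leq R\}}\|B_k\pi_kz\|\,d\nu(z)\leq Rq_k\bigl(N_k^{-1/2}+2^{N_k}\varepsilon_k\bigr)\leq2^{1-k}R.
\]
Summing over $k$ and letting $R\to\infty$ proves \eqref{sum}.

For $l\geq k$, define $\theta_{k,l}:H\to M_k$ by $\theta_{k,k}=\Pi_k$ and $\theta_{k,l}=Q_{k+1}\cdots Q_l\Pi_l$. Since $Q_l\Pi_l=\Pi_{l-1}-B_l\pi_l$, we have
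\[
\|\theta_{k,l}z-\theta_{k,l-1}z\|\leq q_{l-1}\|B_l\pi_lz\|\qquad(l>k).
\]
By \eqref{sum}, the limit $\theta_k(z)=\lim_l\theta_{k,l}z$ exists for almost every $z$, and $\|\theta_k(z)-\Pi_kz\|\to0$ as $k\to\infty$. Thus $\theta_k(z)\to z$ almost everywhere. On the other hand, \eqref{inter} and \eqref{approx} give
\[
\|\theta_{k,l}A-A_k\theta_{k,l}\|=\|Q_{k+1}\cdots Q_l(\Pi_lA-A_l\Pi_l)\|\leq q_l\varepsilon_l\xrightarrow[l\to\infty]{}0.
\]
Hence $\theta_k\circ A=A_k\theta_k$ almost everywhere, and so $\theta_k\circ A^{N_k}=\theta_k$.

Let $\mathcal I_k$ be the $\sigma$-algebra of sets which are $A^{N_k}$-invariant modulo $\nu$. These $\sigma$-algebras increase. Together they generate $\bb_H$, because the identity map is the almost everywhere limit of the $\mathcal I_k$-measurable maps $\theta_k$. The $N_k$-th power of the Koopman operator is the identity on $L^2(\mathcal I_k)$, and the proposition follows.
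\end{proof}

\subsection{End of the proof}
Let $\nu$ be an ergodic measure for $A$. By Proposition \ref{discrete} it has discrete spectrum, and its eigenvalues form a subgroup of $\Gamma$. Such a subgroup is either finite or equal to $\Gamma$. In the first case $L^2(\nu)$ is finite-dimensional, and $\nu$ is carried by a periodic orbit. In the second case $(H,\bb_H,\nu;A)$ is isomorphic to the dyadic odometer, by the Halmos--von Neumann theorem. This proves (ii), and the assertion on weakly mixing measures.

Suppose that $Az=\lambda z$ with $z\neq0$ and $\lambda\in\T$. The uniform measure on the circle $\T z$ is invariant and has $\lambda$ as an eigenvalue, so $\lambda\in\Gamma$ by Proposition \ref{discrete}. Conversely, every element of $\Gamma$ is an eigenvalue of some $A_k$.

It remains to prove (i). Let $v_k=u_k+e_{k,0}$. As $Q_kv_k=0$, \eqref{inter} gives $A^nv_k=B_ke_{k,n}+e_{k,n}$. Since $A^{N_k}v_k=v_k$, we can write $v_k=\sum_{\lambda^{N_k}=1}v_{k,\lambda}$ with $v_{k,\lambda}\in\ker(A-\lambda)$. By Parseval's identity on $\Z/N_k\Z$,
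\[
\sum_\lambda\|v_{k,\lambda}\|^2=\frac1{N_k}\sum_{n=0}^{N_k-1}\|A^nv_k\|^2\leq1+\frac{\beta_k^2}{N_k}\leq2.
\]
Hence, for all $y\in H$ and $k\geq2$,
\[
|\ps{u_k}{y}|\leq\|y\|+\sum_\lambda|\ps{v_{k,\lambda}}{P_\lambda y}|\leq\|y\|+\sqrt2\,\Bigl(\sum_{\lambda\in\Gamma}\|P_\lambda y\|^2\Bigr)^{1/2}.
\]
The sequence $(u_k)$ is dense, so the last sum is infinite whenever $y\neq0$. Thus the dyadic odometer satisfies condition (b) of Theorem \ref{main}. It also satisfies (a), since $\Gamma\subseteq\Delta_1$ gives $L^2_{\Delta_1}=L^2$. So $A$ has a $2$-model of it, and Theorem \ref{single} is proved. \qed

\section{Comments and questions}\label{sec6}

The results of Section \ref{sec2} hold on every separable Banach space, and so does the proof of (ii)$\Rightarrow$(iii) in Theorem \ref{univ} in the complex case. The converse uses the Hilbert structure in an essential way, through the unitary operator $\Phi\mapsto\widehat\Phi$.

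\begin{question}
On which complex Banach spaces does condition (iii) of Theorem \ref{univ} imply $2$-universality for invertible ergodic systems?
\end{question}

By Theorem \ref{univ}, the class of Hilbert space operators having $p$-models of all non-atomic invertible ergodic systems is the same for all $p\in[1,2]$. By \cite{Z}, it becomes strictly larger when no moment is required. Our method gives no information on moments of order greater than $2$.

\begin{question}
Does an operator which is $2$-universal for invertible ergodic systems have $p$-models of all these systems for every $p<\infty$?
\end{question}

Lastly, if $\Phi$ is a model of $T$, then the maps $(x,x')\mapsto\Phi(x)+\Phi(x')$ on the self-joinings of $T$ are also equivariant. This creates nothing new for the odometer, whose ergodic self-joinings are all isomorphic to it, and it suggests that the conclusion of Theorem \ref{single} may be special to group rotations.

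\begin{question}
Suppose that an operator models exactly one ergodic system up to isomorphism. Must this system have discrete spectrum?
\end{question}

\begin{thebibliography}{GMM}

\bibitem[BG1]{BG1} F. Bayart and S. Grivaux, \emph{Frequently hypercyclic operators}, Trans. Amer. Math. Soc. \textbf{358} (2006), 5083--5117.

\bibitem[BG2]{BG2} F. Bayart and S. Grivaux, \emph{Invariant Gaussian measures for operators on Banach spaces and linear dynamics}, Proc. London Math. Soc. \textbf{94} (2007), 181--210.

\bibitem[BM]{BM} F. Bayart and \'E. Matheron, \emph{Mixing operators and small subsets of the circle}, J. Reine Angew. Math. \textbf{715} (2016); arXiv:1112.1289.

\bibitem[BFM]{BFM} H.-P. Beise, L. Frerick and J. M\"uller, \emph{Mixing operators with prescribed unimodular eigenvectors}, arXiv:2001.07389.

\bibitem[DL]{DL} D. L. Donoho and B. F. Logan, \emph{Signal recovery and the large sieve}, SIAM J. Appl. Math. \textbf{52} (1992), 577--591.

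\bibitem[F]{F} E. Flytzanis, \emph{Unimodular eigenvalues and linear chaos in Hilbert spaces}, Geom. Funct. Anal. \textbf{5} (1995), 1--13.

\bibitem[GW]{GW} E. Glasner and B. Weiss, \emph{A universal hypercyclic representation}, J. Funct. Anal. \textbf{268} (2015), 3478--3491.

\bibitem[GS]{GS} G. Godefroy and J. H. Shapiro, \emph{Operators with dense, invariant, cyclic vector manifolds}, J. Funct. Anal. \textbf{98} (1991), 229--269.

\bibitem[G]{G} S. Grivaux, \emph{Some new examples of universal hypercyclic operators in the sense of Glasner and Weiss}, arXiv:1410.2957.

\bibitem[GM]{GM} S. Grivaux and \'E. Matheron, \emph{Invariant measures for frequently hypercyclic operators}, Adv. Math. \textbf{265} (2014); arXiv:1403.4555.

\bibitem[GMM]{GMM} S. Grivaux, \'E. Matheron and Q. Menet, \emph{Linear dynamical systems on Hilbert spaces: typical properties and explicit examples}, Mem. Amer. Math. Soc. \textbf{269} (2021); arXiv:1703.01854.

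\bibitem[H]{H} K. Hoffman, \emph{Banach spaces of analytic functions}, Prentice-Hall, 1962.

\bibitem[M]{M} Q. Menet, \emph{Linear chaos and frequent hypercyclicity}, Trans. Amer. Math. Soc. \textbf{369} (2017), 4977--4994.

\bibitem[Z]{Z} G. Zhao, \emph{Stochastic operator algebras: intrinsic cumulant geometry}, arXiv:2606.29292 (2026).

\end{thebibliography}

\end{document}
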